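\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lf}{\mathcal{L}^{K}_{\theta,f}}
\newcommand{\TAlt}{{}_{\mathrm{Alt}}T^{K}_{k}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\cov}{\operatorname{cov}}
\numberwithin{equation}{section}

\title[A short proof of the Composition Lemma]{A short proof of the Composition Lemma for NIP and $n$-dependent relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

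\begin{document}

\begin{abstract}
We give a short counting proof of the Composition Lemma of Chernikov and Hempel: substituting arbitrary $k$-ary functions into a relation definable in an NIP structure yields a $k$-dependent relation. The only outside result used is the classical Sauer--Shelah lemma. A variant of the argument, which uses just the definition of $n$-dependence, proves the generalization to $n$-dependent structures due to Chernikov and He. We also deduce directly that infinite-dimensional non-degenerate alternating $k$-linear spaces over NIP fields are strictly $k$-dependent.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This article concerns the hierarchy of \emph{$k$-dependent} theories, defined by Shelah \cite{Sh14} and developed in \cite{CPT}. A theory is $k$-dependent if no single formula can pick out all subsets of arbitrarily large finite $k$-dimensional boxes (Definition \ref{def: dep}); the first level of the hierarchy is NIP. The usual way to show that an algebraic structure is $k$-dependent is to eliminate quantifiers down to an NIP part and some functions of arity $k$, and then to apply the \emph{Composition Lemma} of Chernikov and Hempel. In Section \ref{sec: NIP} we give a new proof of it.

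\begin{theorem*}[Composition Lemma, {\cite[Theorem 3.24]{CH3}}; see Theorem \ref{thm: comp}]
Let $k\geq 1$, let $\varphi(x_1,\ldots,x_d)$ be a formula of an NIP structure $\M$, and let $y_0,\ldots,y_k$ be finite tuples of variables. If $f_1,\ldots,f_d$ are arbitrary functions, each depending on at most $k$ of the tuples $y_0,\ldots,y_k$, then the relation
\[
\psi(y_0;y_1,\ldots,y_k):=\varphi(f_1,\ldots,f_d)
\]
is $k$-dependent.
\end{theorem*}

The case $k=2$ was obtained in \cite{CH2} by counting types over infinite sequences and using set-theoretic absoluteness. We know of two proofs for all $k$. The original one \cite[Section 3]{CH3} combines uniform definability of types over finite sets \cite{CS}, shrinking of indiscernibles, Ramsey's theorem, the higher-arity Sauer--Shelah lemma of \cite{CPT} and a type-counting criterion for $k$-dependence, in a simultaneous induction on two statements about arrays. The more recent proof of Chernikov and He \cite{CHe} avoids type counting. It works with indiscernibles indexed by the generic ordered partite hypergraph, whose existence rests on structural Ramsey theory, and transforms them by changing one hyperedge at a time, by automorphisms and by compactness.

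The proof given here is one induction (Lemma \ref{lem: array}), carried out with finitely many tuples in the given structure. As in \cite[Lemma 3.23]{CH3}, we divide a box into parallel slices, so that one of the functions has the same tuple of values $\alpha$ on all of them, and we use formulas expressing that a given subset of a slice can be realized. The new step is to record only the \emph{first} subset of each slice that cannot be realized. This subset depends definably on $\alpha$, so by the ordinary Sauer--Shelah lemma only polynomially many sequences of forbidden subsets arise. A union bound then lets us prescribe a subset of every slice so that, whatever $\alpha$ is, one of the prescribed subsets is forbidden.

In Section \ref{sec: n-dep} we adapt this idea to the following generalization, which was conjectured in \cite[Conjecture 3.27]{CH3}.

\begin{theorem*}[{\cite[Theorem 4.1]{CHe}}; see Theorem \ref{thm: general} for the sharper form]
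Substituting arbitrary functions of arity at most $k$ into a relation definable in an $n$-dependent structure yields a $kn$-dependent relation.
\end{theorem*}

\noindent The scheme of the induction there, which deletes or compresses the set of arguments of one function while controlling a covering number, is that of \cite{CHe}. We replace their indiscernibles by finite colorings, after which each step takes a paragraph and even the Sauer--Shelah lemma is not needed.

Finally, in Section \ref{sec: forms} we give a self-contained derivation of the application for which the Composition Lemma was designed.

\begin{theorem*}[{\cite[Theorem 4.1(1)]{CH3}}; see Theorem \ref{thm: forms}]
For $k\geq2$ and an NIP field $K$, the theory of infinite-dimensional non-degenerate alternating $k$-linear spaces over $K$ is $k$-dependent and not $(k-1)$-dependent.
\end{theorem*}

\noindent Our quantifier elimination is a condensed version of the argument in \cite[Section 2.2]{CH3}, which builds on \cite{Gr} (see also \cite{ACT}). After that, \cite{CH3} relies on a theorem about pairs of fields \cite{DKN} and on a normal form for terms \cite{ACT}. We use a generic linear projection instead of both. The results of \cite{CH3} on pseudofiniteness, NSOP$_1$ and connected components do not use the Composition Lemma, and we do not treat them.

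\subsection*{Notation}
We let $[m]=\{1,\ldots,m\}$, and $\cP(B)$ is the power set of $B$. Structures may have several sorts, and formulas may have parameters. The letters $x,y,z$ stand for finite, possibly empty, tuples of variables, and $\M^x$ is the corresponding set of tuples in $\M$. For $S\subseteq\{0,\ldots,r\}$ we put $y_S=(y_s:s\in S)$. A \emph{box} is a finite product of non-empty finite sets. When $B$ is finite, we regard a map $B\to\M^x$ as a single finite tuple in $\M$.

\section{Composition Lemma for NIP relations}\label{sec: NIP}

\subsection{$k$-dependence and the Sauer--Shelah lemma}

\begin{defn}\label{def: dep}
Let $k\geq1$. A relation $\psi\subseteq Y_0\times\cdots\times Y_k$ \emph{shatters an $m$-box} if there are $b^s_i\in Y_s$ (for $s\in[k]$, $i\in[m]$) and $e_R\in Y_0$ (for $R\subseteq[m]^k$) such that, for all $R$ and all $i=(i_1,\ldots,i_k)\in[m]^k$,
\[
\psi(e_R;b^1_{i_1},\ldots,b^k_{i_k})\iff i\in R .
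\]
It is \emph{$k$-dependent} if for some $m$ it shatters no $m$-box. A structure is $k$-dependent if all of its formulas $\psi(y_0;y_1,\ldots,y_k)$ are, and \emph{NIP} means $1$-dependent.
\end{defn}

Parameters can be absorbed into $y_0$, and shattering an $m$-box is a first-order condition. So the $k$-dependence of $\M$ is a property of $\Th(\M)$, and we never need to pass to an elementary extension.

\begin{fact}[Sauer--Shelah \cite{Sa,Sh72}]\label{fac: SS}
If $\chi(x;y)$ is NIP in $\M$, then there is $D$ such that for all $m$ and all $b_1,\ldots,b_m\in\M^y$, there are at most $(m+1)^D$ sets of the form $\{j\in[m]:\M\models\chi(a;b_j)\}$ with $a\in\M^x$.
\end{fact}

\subsection{Subsets of a box cut out by arrays}

\begin{defn}
Fix a formula $\varphi(x_1,\ldots,x_k,z)$, a box $B=[m_1]\times\cdots\times[m_k]$ and a map $\delta:B\to\M^z$. A set $R\subseteq B$ is \emph{cut out over $\delta$} if there are maps $a_t:B\to\M^{x_t}$ for $t\in[k]$, with $a_t$ not depending on the $t$-th coordinate, such that
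\[
R=\bigl\{i\in B:\M\models\varphi(a_1(i),\ldots,a_k(i),\delta(i))\bigr\}.
\]
\end{defn}

Since $B$ is finite, for each fixed $R$ this is a first-order condition on the tuple $\delta$.

\begin{lemma}\label{lem: array}
Let $\M$ be NIP and $k\geq1$. For every formula $\varphi(x_1,\ldots,x_k,z)$ there is a box $B=[m_1]\times\cdots\times[m_k]$ such that, for every $\delta:B\to\M^z$, some subset of $B$ is not cut out over $\delta$.
\end{lemma}

\begin{proof}
For $k=1$ this is the definition of NIP. Let $k\geq2$, and let $B$ be the $(k-1)$-dimensional box given by induction for $\varphi(x_1,\ldots,x_{k-1},z')$, where $z'=(x_k,z)$. Fix an ordering of $\cP(B)$ and put $q=|\cP(B)|$. For $\alpha:B\to\M^{x_k}$ and $\gamma:B\to\M^z$, let
\[
\tau(\alpha,\gamma):=\text{the first subset of $B$ that is not cut out over $(\alpha,\gamma)$}.
\]
For each $R\subseteq B$, the condition $\tau(\alpha,\gamma)=R$ is a formula in $(\alpha;\gamma)$. Applying Fact \ref{fac: SS} to these $q$ formulas, we get $D$ such that for all $m$ and all $\gamma_1,\ldots,\gamma_m$ the set
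\[
\Sigma:=\bigl\{(\tau(\alpha,\gamma_1),\ldots,\tau(\alpha,\gamma_m))\ :\ \alpha:B\to\M^{x_k}\bigr\}\subseteq\cP(B)^m
\]
has at most $(m+1)^D$ elements. Fix $m$ with $(m+1)^D(q-1)^m<q^m$. We show that the box $B\times[m]$ works.

Given $\delta:B\times[m]\to\M^z$, take $\gamma_j:=\delta(-,j)$. For each member of $\Sigma$, exactly $(q-1)^m$ of the $q^m$ sequences in $\cP(B)^m$ differ from it in every position. By the choice of $m$, some sequence $(R_1,\ldots,R_m)$ therefore agrees with each member of $\Sigma$ in at least one position.

Suppose that $\bigcup_{j\in[m]}R_j\times\{j\}$ is cut out over $\delta$ by $a_1,\ldots,a_k$. The map $\alpha:=a_k(-,j)$ does not depend on $j$. Choose $j$ with $R_j=\tau(\alpha,\gamma_j)$. Then $a_1(-,j),\ldots,a_{k-1}(-,j)$ cut out $R_j$ over $(\alpha,\gamma_j)$, contrary to the definition of $\tau$.
\end{proof}

\subsection{Composition Lemma}

\begin{theorem}[Composition Lemma]\label{thm: comp}
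Let $\M$ be NIP, let $k\geq1$, let $\varphi(x_1,\ldots,x_d)$ be a formula, and let $S_1,\ldots,S_d\subseteq\{0,\ldots,k\}$ have at most $k$ elements each. There is $m$ such that, for all sets $Y_0,\ldots,Y_k$ and all maps $f_t:\prod_{s\in S_t}Y_s\to\M^{x_t}$, the relation
\[
\psi(y_0;y_1,\ldots,y_k)\ :\iff\ \M\models\varphi\bigl(f_1(y_{S_1}),\ldots,f_d(y_{S_d})\bigr)
\]
shatters no $m$-box. In particular, $\psi$ is $k$-dependent.
\end{theorem}

\begin{proof}
For each $t$ choose an index in $\{0,\ldots,k\}\setminus S_t$, and group the variables of $\varphi$ according to this index. Then $\psi$ takes the form $\varphi'(g_1,\ldots,g_k,g_0)$, where $\varphi'$ is $\varphi$ with its variables regrouped, and $g_s$ is a function of $y_0,\ldots,y_k$ not depending on $y_s$. Let $B$ be given by Lemma \ref{lem: array} for $\varphi'$, and take $m$ with $B\subseteq[m]^k$.

Suppose that $(b^s_i)$ and $(e_R)$ witness that $\psi$ shatters an $m$-box. For $R\subseteq B$ and $i\in B$, put
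\[
\delta(i):=g_0(e_R,b^1_{i_1},\ldots,b^k_{i_k}),\qquad
a^R_s(i):=g_s(e_R,b^1_{i_1},\ldots,b^k_{i_k})\quad(s\in[k]).
\]
The map $\delta$ does not depend on $R$, and $a^R_1,\ldots,a^R_k$ cut out $R$ over $\delta$. As $R$ was arbitrary, this contradicts the choice of $B$.
\end{proof}

To obtain the formulation in \cite[Theorem 3.24]{CH3}, let $\M$ be an NIP reduct of an $\mathcal L'$-structure, let $Y_s=\M^{y_s}$, and let the $f_t$ be $\mathcal L'$-definable $k$-ary functions, with $S_t$ the set of indices of the arguments of $f_t$.

\subsection{Discussion}

\begin{remark}
Lemma \ref{lem: array} is a qualitative form of the Array Shattering Lemma \cite[Lemma 3.23(2)]{CH3}, and the quantitative form follows from it. Indeed, by Lemma \ref{lem: array} there is $m$, independent of $N$ and of $\delta:[N]^k\to\M^z$, such that the family of sets cut out over $\delta$ shatters no subbox with all sides of size $m$. By \cite[Proposition 3.9]{CPT}, for large $N$ such a family has fewer than $2^{N^{k-\varepsilon}}$ members, where $\varepsilon=\varepsilon(k,m)>0$.
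\end{remark}

\begin{remark}
We applied NIP to the formulas defining $\tau$, which are built from $\varphi$ using quantifiers. Some assumption of this kind is needed: by \cite[Section 5.1]{CHe}, it does not suffice that $\varphi$ be NIP under every partition of its variables.
\end{remark}

\section{Composition Lemma for $n$-dependent relations}\label{sec: n-dep}

In Lemma \ref{lem: array}, the sequence $(R_1,\ldots,R_m)$ is a guess at the values of $\tau$ which is certain to be right at least once. In this section we run an induction on the existence of such guesses. The argument is independent of Section \ref{sec: NIP}.

\subsection{Colorings and guesses}

\begin{defn}
A \emph{system} $\cS=(\Omega;S_1,\ldots,S_d)$ consists of a non-empty finite set $\Omega$ and a list of subsets of $\Omega$, called \emph{supports}. Let $Y=Y_1\times\cdots\times Y_d$.
\begin{enumerate}
\item An \emph{$\cS$-array} on a box $X=\prod_{v\in\Omega}X_v$ is a map $a=(a_1,\ldots,a_d):X\to Y$ such that $a_t(i)$ depends only on the coordinates of $i$ in $S_t$.
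\item A \emph{coloring} is a map $\mu:Y\to Q$ with $Q$ finite. We view relations as colorings with $Q=\{0,1\}$.
\item An \emph{$\cS$-guess} for $\mu$ is a map $g:X\to Q$, on some box $X=\prod_{v\in\Omega}X_v$, such that for every $\cS$-array $a$ on $X$ there is $i\in X$ with $\mu(a(i))=g(i)$.
\item $\cS$ is \emph{tame} in $\M$ if, for all tuples $x_1,\ldots,x_d$, every coloring of $\M^{x_1}\times\cdots\times\M^{x_d}$ with definable fibers has an $\cS$-guess. We call such colorings \emph{definable}.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem: guess}
A relation $\psi\subseteq Y_0\times\cdots\times Y_r$ is $r$-dependent if and only if it has a guess for the system $(\{0,\ldots,r\};\{0\},\ldots,\{r\})$.
\end{remark}

\begin{proof}
Suppose that $\psi$ shatters no $m$-box. On $\cP([m]^r)\times[m]^r$, put $g(R,i)=0$ if $i\in R$ and $g(R,i)=1$ otherwise. An array on which $g$ is wrong everywhere would witness that $\psi$ shatters an $m$-box, so $g$ is a guess.

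Conversely, let $g$ be a guess on $X_0\times\cdots\times X_r$, where we may assume that $X_1,\ldots,X_r\subseteq[m]$. Suppose that $(b^s_i)$ and $(e_R)$ witness that $\psi$ shatters an $m$-box. Send $i_s\in X_s$ to $b^s_{i_s}$ for $s\in[r]$, and send $i_0\in X_0$ to $e_R$ for $R=\{i:g(i_0,i)=0\}$. On this array $g$ is wrong everywhere, a contradiction.
\end{proof}

Given boxes $X$ and $B$ indexed by $\Omega$, we identify $X\times B$ with the box $\prod_{v\in\Omega}(X_v\times B_v)$. If $a$ is an $\cS$-array on $X\times B$, then each \emph{slice} $a(i,-)$ is an $\cS$-array on $B$. Moreover, $i\mapsto a(i,-)$ is an $\cS$-array on $X$ with values in $Y_1^B\times\cdots\times Y_d^B$. So in a tame system we can guess any definable coloring of the slices. Both lemmas below use this.

\subsection{Removing a color and removing a support}

\begin{lemma}\label{lem: colors}
If every formula $\varphi(x_1,\ldots,x_d)$ of $\M$ has an $\cS$-guess, then $\cS$ is tame in $\M$.
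\end{lemma}

\begin{proof}
Let $\mu:Y\to[q]$ be a definable coloring. We use induction on $q$, the case $q=1$ being trivial. Let $g:B\to[q-1]$ be a guess for $\min(\mu,q-1)$. For $u:B\to Y$, put $\tau(u)=1$ if $\mu(u(b))=q$ for some $b\in B$, and $\tau(u)=0$ otherwise. By assumption $\tau$ has a guess $h:X\to\{0,1\}$. Define
\[
G(i,b):=\begin{cases}q&\text{if }h(i)=1,\\ g(b)&\text{if }h(i)=0.\end{cases}
\]
Given an $\cS$-array $a$ on $X\times B$, choose $i$ with $\tau(a(i,-))=h(i)$. If $h(i)=1$, then $\mu(a(i,b))=q$ for some $b$. If $h(i)=0$, then $\mu=\min(\mu,q-1)$ on this slice, so $\mu(a(i,b))=g(b)$ for some $b$. In both cases $\mu(a(i,b))=G(i,b)$, so $G$ is a guess for $\mu$.
\end{proof}

For $\cS=(\Omega;S_1,\ldots,S_d)$ with $d\geq1$, write $E=S_d$ and let $*$ be a new point. Following \cite{CHe}, consider the systems obtained by deleting $E$ and by compressing it:
\[
\cS^-:=(\Omega;S_1,\ldots,S_{d-1}),\qquad
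\cS^*:=\bigl(\{*\}\cup(\Omega\setminus E);\,S_1\setminus E,\ldots,S_{d-1}\setminus E,\{*\}\bigr).
\]

\begin{lemma}\label{lem: support}
If $\cS^-$ and $\cS^*$ are tame in $\M$, then so is $\cS$.
\end{lemma}

\begin{proof}
Let $\mu:Y'\times\M^{x_d}\to Q$ be a definable coloring, where $Y'=\prod_{t<d}\M^{x_t}$. Let $g:J\times B\to Q$ be an $\cS^*$-guess for $\mu$, where $J$ is the factor indexed by $*$. We view $B$ as a box indexed by $\Omega$ whose factors at $E$ are singletons. Call $j\in J$ \emph{safe} for $u:B\to Y'$ if
\[
\text{for every $c\in\M^{x_d}$ there is $b\in B$ with }\mu(u(b),c)=g(j,b).
\]
Every $\cS^-$-array $u$ on $B$ has a safe $j$. Otherwise, choosing a counterexample $c_j$ for each $j$, we get an $\cS^*$-array $(j,b)\mapsto(u(b),c_j)$ on which $g$ is wrong everywhere.

Order $J$, and let $\tau(u)$ be the first element safe for $u$, or $\min J$ if there is none. This is a definable coloring of $(Y')^B$, so it has an $\cS^-$-guess $h:X\to J$. We claim that
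\[
G(i,b):=g(h(i),b)
\]
is an $\cS$-guess for $\mu$. Let $(a',a_d)$ be an $\cS$-array on $X\times B$, and choose $i$ with $\tau(a'(i,-))=h(i)$. Then $h(i)$ is safe for $a'(i,-)$. The value $c=a_d(i,b)$ does not depend on $b$, since the factors of $B$ at $E$ are singletons. Hence $\mu(a'(i,b),c)=g(h(i),b)=G(i,b)$ for some $b$.
\end{proof}

\subsection{Composition Lemma}

As in \cite{CHe}, let $\cov(\cS)$ be the least number of sets needed to cover $\Omega$, each of them a support or a singleton.

\begin{prop}\label{prop: tame}
If $\M$ is $n$-dependent and $\cov(\cS)>n$, then $\cS$ is tame in $\M$.
\end{prop}

\begin{proof}
We use induction on the number of $t$ with $|S_t|\geq2$. Suppose first that there are none. As $|\Omega|>n$, we may assume that $\{0,\ldots,n\}\subseteq\Omega$, and we use only boxes whose other factors are singletons. Given a formula $\varphi(x_1,\ldots,x_d)$, for $s\in[n]$ let $y_s$ list the $x_t$ with $S_t=\{s\}$, and let $y_0$ list the remaining $x_t$. In an $\cS$-array on such a box, the value of each $y_s$ depends only on coordinate $s$. Since $\varphi(y_0;y_1,\ldots,y_n)$ is $n$-dependent, Remark \ref{rem: guess} gives an $\cS$-guess for $\varphi$. Now apply Lemma \ref{lem: colors}.

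Otherwise, reorder the supports so that $|S_d|\geq2$. Both $\cS^-$ and $\cS^*$ have fewer supports of size at least $2$. Clearly $\cov(\cS^-)\geq\cov(\cS)$. Also $\cov(\cS^*)\geq\cov(\cS)$: any cover for $\cS^*$ uses $\{*\}$, and replacing $\{*\}$ by $E$ and each $S_t\setminus E$ by $S_t$ turns it into a cover for $\cS$. We conclude by induction and Lemma \ref{lem: support}.
\end{proof}

\begin{theorem}\label{thm: general}
Let $\M$ be $n$-dependent, let $\varphi(x_1,\ldots,x_d)$ be a formula, and suppose that $\cS=(\{0,\ldots,r\};S_1,\ldots,S_d)$ satisfies $\cov(\cS)>n$. Then for all sets $Y_0,\ldots,Y_r$ and all maps $f_t:\prod_{s\in S_t}Y_s\to\M^{x_t}$, the relation
\[
\psi(y_0;y_1,\ldots,y_r)\ :\iff\ \M\models\varphi\bigl(f_1(y_{S_1}),\ldots,f_d(y_{S_d})\bigr)
\]
is $r$-dependent. In particular, this holds if $k\geq 1$, $r=kn$ and $|S_t|\leq k$ for all $t$.
\end{theorem}

\begin{proof}
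By Proposition \ref{prop: tame}, $\varphi$ has an $\cS$-guess $g$ on some box $X$. For any maps $c_s:X_s\to Y_s$, the map $i\mapsto\bigl(f_t((c_s(i_s))_{s\in S_t})\bigr)_{t\in[d]}$ is an $\cS$-array. So $g$ is a guess for $\psi$ in the sense of Remark \ref{rem: guess}, and $\psi$ is $r$-dependent. For the last assertion, $n$ sets of size at most $k$ cannot cover $kn+1$ points.
\end{proof}

\begin{remark}
Lemma \ref{lem: colors} is related to the known fact that, for finitely many labels, the usual multiclass versions of VC-dimension are finite or infinite together \cite{BCHL}. It takes over the role of the counting step in Lemma \ref{lem: array}.
\end{remark}

\section{Alternating $k$-linear forms over NIP fields}\label{sec: forms}

\subsection{Quantifier elimination}

Fix $k\geq2$. A \emph{$k$-linear space} is a two-sorted structure $(V,K)$, with $V$ a vector space over the field $K$ and a $k$-linear form $\langle-,\ldots,-\rangle:V^k\to K$. We use the language $\Lf$ of \cite{CH3}. It has the field operations (including inversion), predicates for all $\emptyset$-definable relations of the field, the vector space operations and the form, together with:
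\begin{itemize}
\item predicates $\theta_p(v_1,\ldots,v_p)$ for linear independence;
\item functions $f^p_i(v;v_1,\ldots,v_p)$, giving the $i$-th coordinate of $v$ when $v_1,\ldots,v_p$ are independent and $v$ lies in their span, and $0$ otherwise.
\end{itemize}

An alternating (respectively, symmetric) form is \emph{non-degenerate} if the induced linear map from the $(k-1)$-st exterior (respectively, symmetric) power of $V$ to $V^*$ is injective. We will use that finitely many linearly independent functionals can take any prescribed values simultaneously.

For $I=\{i_1<\cdots<i_{k-1}\}$ write $e_I=(e_{i_1},\ldots,e_{i_{k-1}})$. An alternating form is non-degenerate exactly when, for all $p$ and all independent $e_1,\ldots,e_p$, the functionals $\langle e_I,-\rangle$ with $I\subseteq[p]$ are linearly independent. This is first-order for each $p$. Let $\TAlt$ be the theory of infinite-dimensional non-degenerate alternating $k$-linear spaces over models of $\Th(K)$. To construct a model, list the $(k-1)$-subsets of $\mathbb N$ as $(I_j)_{j\in\mathbb N}$, each occurring infinitely often. On a basis $(e_j)_{j\in\mathbb N}$, for $j>\max I$ let $\langle e_I,e_j\rangle$ be $1$ if $I=I_j$ and $0$ otherwise.

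\begin{fact}[{\cite[Proposition 4.3.28]{Ma}}]\label{fac: QE}
A theory $T$ in a language with a constant symbol eliminates quantifiers if, whenever $\M,\mathcal N\models T$ and $\mathcal N$ is $|\M|^+$-saturated, every embedding of a substructure of $\M$ into $\mathcal N$ extends to an embedding of $\M$.
\end{fact}

\begin{prop}[{\cite[Section 2.2]{CH3}}]\label{prop: QE}
$\TAlt$ eliminates quantifiers and is complete.
\end{prop}

\begin{proof}
Let $\M=(V,K_1)$ and $\mathcal N=(V',K_2)$ be as in Fact \ref{fac: QE}, and let $\sigma$ embed a substructure $(U,F)$ of $\M$ into $\mathcal N$. The restriction of $\sigma$ to $F$ is elementary for the fields. By saturation it extends to an elementary embedding $K_1\to K_2$, which we also call $\sigma$.

Call an injection $e\mapsto e'$ from an independent set $E\subseteq V$ into $V'$ \emph{good} if its image is independent and $\langle e'_1,\ldots,e'_k\rangle=\sigma\langle e_1,\ldots,e_k\rangle$ for all $e_1,\ldots,e_k\in E$. Then $\sum\lambda_ee\mapsto\sum\sigma(\lambda_e)e'$ defines an embedding of $(\Span(E),K_1)$. Indeed, it preserves the form by multilinearity, and it preserves the $\theta_p$ and $f^p_i$ because the rank of a matrix does not change under field extension.

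If $E$ is a maximal independent subset of $U$, then $\sigma|_E$ is good. The associated embedding extends $\sigma$, since closure under the $f^p_i$ makes every vector of $U$ an $F$-linear combination of $E$. By Zorn's lemma, it remains to extend any good map on any $E$ to a given $v\notin\Span(E)$. Order $E$. As the forms are alternating, we need $v'$ outside the span of the image of $E$ such that
\[
\langle e'_1,\ldots,e'_{k-1},v'\rangle=\sigma\langle e_1,\ldots,e_{k-1},v\rangle\qquad\text{for all }e_1<\cdots<e_{k-1}\text{ in }E.
\]
By non-degeneracy, any finitely many of these equations define a non-empty affine subspace of finite codimension. It is not contained in any finite-dimensional subspace of $V'$, so $v'$ exists by saturation.

Completeness follows, as the substructure generated by $\emptyset$ is determined by $\Th(K)$.
\end{proof}

\subsection{$k$-dependence}

We apply Theorem \ref{thm: comp} to the field itself, recording the linear relations among vectors by a unary function with values in a power of the field. For a related reduction in characteristic zero, see Walsberg \cite[Theorem A]{Wa}.

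\begin{lemma}\label{lem: qf}
In any $k$-linear space $(V,K)$ over an NIP field, every quantifier-free $\Lf$-formula $\psi(y_0;y_1,\ldots,y_k)$ is $k$-dependent.
\end{lemma}

\begin{proof}
Assume first that $K$ is infinite. Let $\bar v=(v_1,\ldots,v_p)$ be the vector variables of $\psi$ and $\bar c$ its scalar variables, and put $\langle\bar v\rangle=(\langle v_{i_1},\ldots,v_{i_k}\rangle:i\in[p]^k)$. We claim that there is a formula $\varphi$ of the field such that
\begin{equation}\label{eq: proj}
(V,K)\models\psi(\bar v,\bar c)\iff K\models\varphi\bigl(\bar c,\langle\bar v\rangle,\pi(v_1),\ldots,\pi(v_p)\bigr)
\end{equation}
for all $\bar v,\bar c$ and all linear maps $\pi:V\to K^p$ that are injective on $\Span(\bar v)$.

Indeed, $\psi(\bar v,\bar c)$ can be evaluated in the substructure $(\Span(\bar v),K)$. Put $w_i=\pi(v_i)$ and $\bar t=\langle\bar v\rangle$. The map $\pi$ identifies this substructure with $(\Span(\bar w),K)$, equipped with the form
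\[
\Bigl\langle\sum_j\lambda^1_jw_j,\ldots,\sum_j\lambda^k_jw_j\Bigr\rangle=\sum_{i\in[p]^k}\lambda^1_{i_1}\cdots\lambda^k_{i_k}\,t_i .
\]
The latter structure, including its $\theta_q$ and $f^q_i$, is definable in $K$ uniformly in $\bar w$ and $\bar t$. Translating $\psi$ gives $\varphi$.

Each argument of $\varphi$ in \eqref{eq: proj} is a function of at most $k$ of the tuples $y_s$. By Theorem \ref{thm: comp} there is $m$, independent of $\pi$, such that the right-hand side of \eqref{eq: proj} shatters no $m$-box. Suppose that $\psi$ shatters an $m$-box. Only finitely many tuples $\bar v$ are involved, and they lie in a finite-dimensional subspace $U$. For each of them, a linear map $U\to K^p$ is injective on $\Span(\bar v)$ as soon as a certain non-zero polynomial in its matrix entries (a minor) does not vanish. As $K$ is infinite, one map is injective on all these spans. Extending it to $V$, we contradict \eqref{eq: proj}.

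If $K$ is finite, extend scalars to its algebraic closure, which is infinite and NIP. This preserves the form, the $\theta_q$ and the $f^q_i$. The additional predicates on $K$ define finite sets, so they can be replaced by Boolean combinations of equations with parameters. Thus $\psi$ is the restriction of a quantifier-free formula with parameters in the extended space. After absorbing the parameters into $y_0$, the first case applies.
\end{proof}

\begin{theorem}\label{thm: forms}
Let $K$ be an NIP field, and let $T$ be a theory of infinite-dimensional $k$-linear spaces over models of $\Th(K)$ that eliminates quantifiers in $\Lf$. Then $T$ is $k$-dependent. If the form is alternating or symmetric and is non-degenerate, then $T$ is not $(k-1)$-dependent. In particular, $\TAlt$ is strictly $k$-dependent.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem: qf}. For the second, fix $m$ and choose linearly independent vectors $b^s_i$ for $s\in[k-1]$ and $i\in[m]$. By non-degeneracy, the $m^{k-1}$ functionals $\langle b^1_{i_1},\ldots,b^{k-1}_{i_{k-1}},-\rangle$ are linearly independent, so they can take any prescribed values in $\{0,1\}$. Hence the formula $\langle y_1,\ldots,y_{k-1},y_0\rangle=1$ shatters an $m$-box for every $m$. The last assertion follows by Proposition \ref{prop: QE}.
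\end{proof}

\end{document}
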